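\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\Prr}{\mathrm{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hs}[1]{|||#1|||}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Minimax rates for functional linear regression]{Minimax rates for PCA-based functional linear regression without eigenvalue gaps or fourth moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the minimax rate for estimating the kernel $b(s,t)$ in the linear regression of one random function on another. The covariance eigenvalues of the predictor are of order $k^{-\alpha}$, the kernel has smoothness $\beta$ relative to the unknown eigenfunctions, and the standardized principal component scores have bounded $p$-th moments. Imaizumi and Kato obtained the rate $n^{-(2\beta-1)/(\alpha+2\beta)}$ for the PCA-based estimator when $p=4$, $\beta>\alpha/2+1$, and the eigenvalues are well separated. We show that the same estimator is rate optimal for all $\alpha>1$, $\beta>1/2$, and $p>2$, with no separation condition. Their rate persists down to an explicit critical moment $p^{*}(\alpha,\beta)<4$. Below it, slower rates appear, for which we prove matching upper and lower bounds, including logarithmic factors. A truncation level computed from the data alone attains the optimal rate in every case, with only a bounded conditional second moment for the error. We also find the exact rate of the estimator based on double truncation.
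\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the linear model
\begin{equation}
\Ep(Y\mid X)(s)=\Ep\{Y(s)\}+\int_{I}b(s,t)[X(t)-\Ep\{X(t)\}]\,dt, \label{eq: model}
\end{equation}
in which $I=[0,1]$ and both $X$ and $Y$ are random elements of $L^{2}(I)$. We ask how accurately the kernel $b$ can be recovered, in integrated squared error, from $n$ independent observations.

The standard method regresses $Y$ on the leading scores from a principal component analysis (PCA) of $X$. Suppose that the covariance eigenvalues $\kappa_{k}$ of $X$ are of order $k^{-\alpha}$ and that the coefficients of $b$ along the corresponding eigenfunctions decay like $k^{-\beta}$. Extending the work of \cite{HaHo07} on scalar responses, \cite{ImKa18} proved that this method attains the minimax rate
\begin{equation}
n^{-(2\beta-1)/(\alpha+2\beta)}. \label{eq: classical}
\end{equation}
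Their theorem has three restrictions. The eigenvalues must satisfy the spacing condition $\kappa_{k}-\kappa_{k+1}\gtrsim k^{-\alpha-1}$. The smoothness must satisfy $\beta>\alpha/2+1$, although the problem makes sense for all $\beta>1/2$. Finally, the standardized scores must have bounded fourth moments.

Our aim is to solve the problem without these restrictions, assuming only that the standardized scores have bounded moments of some order $p>2$. First, we show that the PCA-based estimator attains (\ref{eq: classical}) for all $\alpha>1$ and $\beta>1/2$, with ties among the eigenvalues allowed, whenever $p$ exceeds
\begin{equation}
p^{*}=\max\left\{\frac{2(\alpha+2\beta)}{\alpha+2\beta-1},\ \frac{4(\alpha+2\beta)}{3\alpha+2\beta}\right\}<4. \label{eq: pstar}
\end{equation}
Second, for $p<p^{*}$ no estimator attains (\ref{eq: classical}). We find the minimax rate for every $p>2$ and show that the PCA-based estimator attains it, without any trimming of the data. Third, we give a rule for the number of components that achieves this rate with no knowledge of $\alpha,\beta,p$, or the noise level. Fourth, we determine the best rate of the doubly truncated estimator of \cite{ImKa18}. In particular, it is optimal throughout the range covered by their Theorem 2, whereas they obtained optimality on part of that range.

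Rates free of eigenvalue gaps are known under stronger conditions on the predictor. \cite{BlMu18} and \cite{LiRuRoCe20} derive optimal rates for spectral regularization, including spectral cut-off, under source conditions of arbitrary order, and \cite{Me24} treat Hilbert-valued responses. These papers assume a bounded predictor and Bernstein-type moment conditions on the noise; see \cite{MoMuSu22} for unbounded predictors with light tails. \cite{GuSiSr24} analyze reproducing kernel estimators under a fourth moment bound in \emph{every} direction. \cite{Wa18} obtains optimal prediction rates for principal component regression with sub-Gaussian predictors and no spacing condition; see also \cite{HuWa23}, and \cite{Ki26} for a comparison with other spectral filters. Under fourth moments of the scores, \citet[Theorem 2]{HaHo07} state a bound for Tikhonov regularization that needs no spacing but requires $\beta>\alpha-1/2$. Adaptive estimators for scalar responses are given by \cite{CoJo12} and \cite{CaZhZh18} under stronger moment assumptions than ours. To our knowledge, the threshold (\ref{eq: pstar}), the rates below it, and adaptation to these rates are new even for scalar responses.

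On the technical side, we never estimate an individual eigenfunction. We measure the covariance error relative to a regularized covariance operator, as is customary in the literature on spectral regularization. We then compare an empirical principal subspace with a smaller population subspace, an idea used by \cite{Wa18} and \cite{HuWa23}. Doing so one population eigenfunction at a time gives a bound that is sharp for every $p$. The lower bounds use predictors with a rare factor common to many scores. A factor model of this kind appears in \cite{JiWa23}, where it shows the sharpness of perturbation bounds. Here it serves to move the eigenfunctions in a way that the observed predictors do not reveal.

Section \ref{sec: setup} defines the estimators, and Section \ref{sec: main} states the upper and lower bounds. The Appendix contains the proofs.

\subsection{Notation}
The inner product and norm of $L^{2}(I)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. A kernel $R\in L^{2}(I^{2})$ is identified with its integral operator, so that its $L^{2}$ norm $\hs{R}$ is the Hilbert--Schmidt norm, and $(f\otimes g)h=\langle g,h\rangle f$. We write $R^{*}$ for the adjoint, $\|\cdot\|_{\op}$ for the operator norm, and $\preceq$ for the usual order on self-adjoint operators. For a random element $Z$, let $\|Z\|_{L^{q}}=(\Ep\|Z\|^{q})^{1/q}$. We write $x\wedge y=\min\{x,y\}$ and $x_{+}=\max\{x,0\}$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the parameters $\alpha,\beta,\gamma,p,C_{1}$ introduced below. We say that $V_{n}=O_{\Prr}(c_{n})$ uniformly over a class $\mF$ of distributions if
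\[
\lim_{t\to\infty}\limsup_{n\to\infty}\sup_{F\in\mF}\Prr_{F}(|V_{n}|>tc_{n})=0.
\]

\section{Setup and estimators}
\label{sec: setup}

Let $(X,Y)$ satisfy (\ref{eq: model}) with $\Ep\|X\|^{2}+\Ep\|Y\|^{2}<\infty$ and $b\in L^{2}(I^{2})$, and put $\mE=Y-\Ep(Y\mid X)$. Write the covariance operator of $X$ as $K=\sum_{k}\kappa_{k}\phi_{k}\otimes\phi_{k}$, where $\kappa_{1}\geq\kappa_{2}\geq\cdots>0$ and $\{\phi_{k}\}$ is an orthonormal basis of $L^{2}(I)$. The scores are $\xi_{k}=\langle X-\Ep X,\phi_{k}\rangle$. In the presence of ties, our conditions need only hold for one choice of $\{\phi_{k}\}$.

The data are independent copies $(X_{i},Y_{i})$, $1\leq i\leq n$, of $(X,Y)$. Bars denote sample means, and $X_{1}^{n}=(X_{1},\dots,X_{n})$. Let
\[
\hat{K}=\frac1n\sum_{i=1}^{n}(X_{i}-\overline{X})\otimes(X_{i}-\overline{X})=\sum_{k=1}^{\infty}\hat{\kappa}_{k}\hat{\phi}_{k}\otimes\hat{\phi}_{k},
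\]
where $\hat{\kappa}_{1}\geq\hat{\kappa}_{2}\geq\cdots\geq0$ and $\{\hat{\phi}_{k}\}$ is any orthonormal eigenbasis chosen measurably from $X_{1}^{n}$. Put
\[
\hat{\xi}_{i,k}=\langle X_{i}-\overline{X},\hat{\phi}_{k}\rangle,\qquad \hat{P}_{m}=\sum_{k\leq m}\hat{\phi}_{k}\otimes\hat{\phi}_{k},\qquad \hat{Q}_{m}=\Id-\hat{P}_{m}.
\]
The estimators based on single truncation \citep{CrMa13} and double truncation \citep{ImKa18} are
\begin{equation}
\hat{b}_{m}=\sum_{k=1}^{m}\frac{1}{n\hat{\kappa}_{k}}\sum_{i=1}^{n}\hat{\xi}_{i,k}\,Y_{i}\otimes\hat{\phi}_{k},\qquad \tilde{b}_{m_{1},m_{2}}=\hat{P}_{m_{1}}\hat{b}_{m_{2}}, \label{eq: estimators}
\end{equation}
where terms with $\hat{\kappa}_{k}=0$ are omitted.

We also introduce a data-driven truncation level. When $\hat{\kappa}_{m}>0$, the regression on an intercept and $m$ empirical scores has the hat matrix and residuals
\[
h_{i,j}(m)=\frac1n+\sum_{k=1}^{m}\frac{\hat{\xi}_{i,k}\hat{\xi}_{j,k}}{n\hat{\kappa}_{k}},\qquad \hat{\mE}_{i}(m)=Y_{i}-\overline{Y}-\hat{b}_{m}(X_{i}-\overline{X}).
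\]
Let $\mM$ be the finite set of $m\in\{1,2,4,8,\dots\}$ for which $\hat{\kappa}_{m}>0$ and $\max_{i}h_{i,i}(m)\leq1/4$. For $m\in\mM$, define
\begin{gather*}
\hat{D}_{m}=\sum_{i=1}^{n}h_{i,i}(m)\|\hat{\mE}_{i}(m)\|^{2},\qquad T(m)=2\left(\frac{m+\hat{D}_{m}}{n\hat{\kappa}_{m}}\right)^{1/2},\\
\Gamma(m)=\max_{\ell\in\mM,\ \ell\geq m}\big\{\hs{\hat{b}_{\ell}-\hat{b}_{m}}-T(\ell)\big\}_{+}.
\end{gather*}
Let $\hat{m}$ be the smallest minimizer of $\Gamma(m)+T(m)$ over $\mM$. If $\mM$ is empty, set $\hat{m}=0$ and $\hat{b}_{0}=0$.

\begin{remark}[Motivation of the selection rule]
The criterion $\Gamma+T$ follows \cite{GoLe11}, whose method was brought to functional regression by \cite{CoJo12}. Under a second moment bound alone, one large error can push the stochastic term above any fixed multiple of its mean with non-vanishing probability. The term $\hat{D}_{m}$, modeled on heteroskedasticity-robust variance estimators, lets the penalty react to such an error. The cap on the leverages $h_{i,i}(m)$ keeps the error visible in the residuals.
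\end{remark}

\section{Main results}
\label{sec: main}

\subsection{Rates of convergence}

We work under the following conditions.

\begin{assumption}
\label{as: 1}
For constants $\alpha>1$, $\beta>1/2$, $2<p\leq4$, and $C_{1}>1$,
\begin{align}
&\Ep(\|\mE\|^{2}\mid X)\leq C_{1}\quad\text{almost surely}, \label{eq: noise}\\
&\Ep|\xi_{k}|^{p}\leq C_{1}\kappa_{k}^{p/2}\quad\text{for all }k\geq1, \label{eq: moment}\\
&C_{1}^{-1}k^{-\alpha}\leq\kappa_{k}\leq C_{1}k^{-\alpha}\quad\text{for all }k\geq1, \label{eq: eigen}\\
&\textstyle\sum_{k\geq\ell}\|b\phi_{k}\|^{2}\leq C_{1}\ell^{1-2\beta}\quad\text{for all }\ell\geq1. \label{eq: smooth}
\end{align}
\end{assumption}

Let $\mF=\mF(\alpha,\beta,p,C_{1})$ be the class of distributions satisfying (\ref{eq: model}) and Assumption \ref{as: 1}. For comparison, \cite{ImKa18} assume (\ref{eq: noise}), (\ref{eq: moment}) with $p=4$, the upper bound in (\ref{eq: eigen}), and
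\begin{equation}
\kappa_{k}-\kappa_{k+1}\geq C_{1}^{-1}k^{-\alpha-1},\qquad |\langle\phi_{j},b\phi_{k}\rangle|\leq C_{1}j^{-\gamma}k^{-\beta}\qquad(j,k\geq1), \label{eq: IK}
\end{equation}
with $\beta>\alpha/2+1$ and $\gamma>1/2$. Summation shows that (\ref{eq: IK}) implies the lower bound in (\ref{eq: eigen}) and (\ref{eq: smooth}), with a larger $C_{1}$. Condition (\ref{eq: smooth}) also covers the source condition $b=b_{0}K^{(2\beta-1)/(2\alpha)}$ with $\hs{b_{0}}$ bounded. The scores may be dependent in an arbitrary way.

The moment order enters the rates through
\[
N=n^{1-2/p}.
\]
For $\sigma>1/2$, let $L_{\sigma}=(\log n)^{2}$ if $\sigma=\alpha/2+1$ and $L_{\sigma}=1$ otherwise, and put
\[
\Delta_{\sigma}(m)=(m\wedge N)^{1-2\sigma}+L_{\sigma}N^{-2}(m\wedge N)^{1-\alpha}.
\]
Define
\begin{gather}
\mu_{n}=n^{1/(\alpha+2\beta)},\qquad \nu_{n}=(nL_{\beta}/N^{2})^{1/(2\alpha)},\qquad m_{n}^{*}=\max\{\mu_{n},\nu_{n}\},\notag\\
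r_{n}=n^{-(2\beta-1)/(\alpha+2\beta)}+N^{1-2\beta}+L_{\beta}N^{-\alpha-1}+n^{-1}\nu_{n}^{\alpha+1}. \label{eq: rn}
\end{gather}

\begin{theorem}
\label{thm: single}
For every sequence of integers $1\leq m_{n}=o(n)$,
\begin{equation}
\hs{\hat{b}_{m_{n}}-b}^{2}=O_{\Prr}\{n^{-1}m_{n}^{\alpha+1}+\Delta_{\beta}(m_{n})\} \label{eq: upper}
\end{equation}
uniformly over $\mF$. If $m_{n}\asymp m_{n}^{*}$, then $\hs{\hat{b}_{m_{n}}-b}^{2}=O_{\Prr}(r_{n})$ uniformly over $\mF$.
\end{theorem}

Theorem \ref{thm: lower} below shows that $r_{n}$ is the minimax rate. The next corollary says when it reduces to (\ref{eq: classical}).

\begin{corollary}
\label{cor: classical}
\textup{(i)} If $p=4$, then for all $\alpha>1$, $\beta>1/2$, and $1\leq m_{n}=o(n)$, uniformly over $\mF$,
\[
\hs{\hat{b}_{m_{n}}-b}^{2}=O_{\Prr}(n^{-1}m_{n}^{\alpha+1}+m_{n}^{1-2\beta}).
\]
\textup{(ii)} We have $r_{n}\asymp n^{-(2\beta-1)/(\alpha+2\beta)}$ if and only if either $p>p^{*}$, or $p=p^{*}$ and $\beta\neq\alpha/2+1$. In these cases $m_{n}^{*}\asymp n^{1/(\alpha+2\beta)}$.
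\end{corollary}

Part (i) is the bound of \citet[Theorem 1]{ImKa18}, without the spacing condition, the restriction $\beta>\alpha/2+1$, or the restriction $m_{n}=o\{n^{1/(2\alpha+2)}\}$. It does not conflict with the example of \citet[Section 3]{HaHo07} in which ties spoil the PCA-based estimator. There, eigenvalues are tied over ranges $[j,j']$ with $j'/j\to\infty$, which (\ref{eq: eigen}) excludes. Since $p^{*}\to4$ as $\beta\to\infty$, four is the smallest moment order that gives (\ref{eq: classical}) for all $\beta$ at once.

\begin{remark}[The rates below $p^{*}$]
Let $\tau=1-2/p$. For $\beta\neq\alpha/2+1$, we have $r_{n}\asymp n^{-\rho}$ with
\[
\rho=\min\left\{\frac{2\beta-1}{\alpha+2\beta},\ \ \tau(2\beta-1),\ \ \tau(\alpha+1),\ \ \frac{\alpha-1+2\tau(\alpha+1)}{2\alpha}\right\}.
\]
The last two entries do not involve $\beta$. Thus, when $p<4$, smoothness beyond a certain level does not improve the minimax rate. For instance, if $\alpha=2$ and $p=3$, then $\rho=(2\beta-1)/(2\beta+2)$ for $\beta\leq5$, and $\rho=3/4$ for all $\beta\geq5$.
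\end{remark}

The level $m_{n}^{*}$ depends on $\alpha,\beta$, and $p$. The following theorem shows that nothing is lost in rate by not knowing them.

\begin{theorem}
\label{thm: adaptive}
For all $\alpha>1$, $\beta>1/2$, $2<p\leq4$, and $C_{1}>1$, we have $\hs{\hat{b}_{\hat{m}}-b}^{2}=O_{\Prr}(r_{n})$ uniformly over $\mF(\alpha,\beta,p,C_{1})$.
\end{theorem}

We turn to the double truncation, which needs smoothness of $b(s,t)$ in $s$. For $\gamma>1/2$, let $\mF_{\gamma}$ consist of the members of $\mF$ such that
\begin{equation}
\textstyle\sum_{j\geq\ell}\|b^{*}\phi_{j}\|^{2}\leq C_{1}\ell^{1-2\gamma}\quad\text{for all }\ell\geq1. \label{eq: smooth2}
\end{equation}
This condition also follows from (\ref{eq: IK}), with a larger $C_{1}$.

\begin{theorem}
\label{thm: double}
For all integers $m_{n,1}\geq1$ and $1\leq m_{n,2}=o(n)$, uniformly over $\mF_{\gamma}$,
\[
\hs{\tilde{b}_{m_{n,1},m_{n,2}}-b}^{2}=O_{\Prr}\{n^{-1}m_{n,2}^{\alpha+1}+\Delta_{\beta}(m_{n,2})+\Delta_{\gamma}(m_{n,1})\}.
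\]
If $m_{n,1}\geq N$, and either $m_{n,2}\asymp m_{n}^{*}$ or $m_{n,2}=\hat{m}$, then the squared error is $O_{\Prr}\{r_{n}+\Delta_{\gamma}(N)\}$ uniformly over $\mF_{\gamma}$.
\end{theorem}

The choice $m_{n,1}=\lceil n^{1/2}\rceil$ works for every $p$. When $p=4$, the resulting rate equals (\ref{eq: classical}) exactly when
\begin{equation}
\gamma\geq\frac12+\frac{2\beta-1}{\alpha+2\beta}. \label{eq: gamma}
\end{equation}
This holds for all $\gamma\geq3/2$. The hypotheses of \citet[Theorem 2]{ImKa18} force $\gamma>3/2$, so the further restriction on $(\alpha,\beta,\gamma)$ under which they obtain optimality can be dropped.

\subsection{Minimax lower bounds}

The lower bounds hold even under the spacing and coefficient conditions of \cite{ImKa18}. Let $\mF_{\gamma}^{0}$ consist of the members of $\mF_{\gamma}$ that satisfy (\ref{eq: IK}) and whose error $\mE$ is Gaussian and independent of $X$.

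\begin{theorem}
\label{thm: lower}
Let $\alpha>1$, $\beta>1/2$, $\gamma>1/2$, and $2<p\leq4$, and let $C_{1}$ be sufficiently large depending on $(\alpha,\beta,\gamma)$. There is $c>0$ such that the following hold for all large $n$.

\textup{(i)} Every estimator $\overline{b}$ satisfies
\[
\sup_{F\in\mF_{\gamma}^{0}}\Prr_{F}\big\{\hs{\overline{b}-b}^{2}\geq cr_{n}\big\}\geq1/16.
\]

\textup{(ii)} Every data-dependent choice of $(m_{1},m_{2})$ with $m_{1}\leq\operatorname{rank}\hat{K}$ satisfies
\[
\sup_{F\in\mF_{\gamma}^{0}}\Prr_{F}\big[\hs{\tilde{b}_{m_{1},m_{2}}-b}^{2}\geq c\{r_{n}+\Delta_{\gamma}(N)\}\big]\geq1/16.
\]
\end{theorem}

Thus $r_{n}$ is the minimax rate, in probability, over every class between $\mF_{\gamma}^{0}$ and $\mF$. Neither the spacing of the eigenvalues nor $\gamma$ affects it. By part (ii), the rate in Theorem \ref{thm: double} is the best that double truncation can achieve with eigenfunctions of nonzero empirical eigenvalue. In particular, (\ref{eq: gamma}) is sharp.

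The additional terms in (\ref{eq: rn}) have two sources. A direction spread over about $N$ eigenfunctions can receive all of its variance from an event of probability of order $1/n$, and is then often absent from the sample. This gives $N^{1-2\beta}+L_{\beta}N^{-\alpha-1}$. An equally rare event can also tilt the leading eigenfunctions, and hence a very smooth $b$, towards about $\nu_{n}$ directions of low variance. The tilt must then be learned from the responses, which costs $n^{-1}\nu_{n}^{\alpha+1}$.

\begin{remark}[Other moment orders and scalar responses]
For $p>4$ and large $C_{1}$, the minimax rate is (\ref{eq: classical}), by Corollary \ref{cor: classical} and the Gaussian example in Step 1 of the proof of Theorem \ref{thm: lower}. For $p=2$, Step 2 of that proof with $N=1$ shows that no estimator is uniformly consistent. Scalar responses correspond to $Y$ being a multiple of a fixed unit function. All distributions used to prove Theorem \ref{thm: lower}(i) have this form, so $r_{n}$ is also the minimax rate for scalar responses.
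\end{remark}

\appendix

\section{Proofs}

The estimators do not change when $X$ is shifted, so we assume $\Ep X=0$. Throughout, $n$ is large and all bounds are uniform over the class in question.

\subsection{Proof of Theorem \ref{thm: single}}

We use three lemmas. The first is an inequality of von Bahr--Esseen type.

\begin{lemma}
\label{lem: moment}
For bounded self-adjoint operators $G$ and $G'$,
\[
\Ep\hs{G(\hat{K}-K)G'}\leq3N^{-1}\|GX\|_{L^{p}}\|G'X\|_{L^{p}}.
\]
\end{lemma}

\begin{proof}
With $V_{i}=(GX_{i})\otimes(G'X_{i})$, we have
\[
G(\hat{K}-K)G'=\frac1n\sum_{i=1}^{n}(V_{i}-\Ep V_{i})-(G\overline{X})\otimes(G'\overline{X}).
\]
Let $q=p/2\in(1,2]$, and let $\epsilon_{i}$ be independent random signs. By symmetrization, the inequality $\|\cdot\|_{\ell^{2}}\leq\|\cdot\|_{\ell^{q}}$, and Jensen's inequality,
\begin{align*}
\Ep\hs{\textstyle\sum_{i}(V_{i}-\Ep V_{i})}&\leq2\Ep\hs{\textstyle\sum_{i}\epsilon_{i}V_{i}}\leq2\Ep\big(\textstyle\sum_{i}\hs{V_{i}}^{2}\big)^{1/2}\\
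&\leq2(n\Ep\hs{V_{1}}^{q})^{1/q}\leq2n^{2/p}\|GX\|_{L^{p}}\|G'X\|_{L^{p}}.
\end{align*}
The expected norm of $(G\overline{X})\otimes(G'\overline{X})$ is at most $n^{-1}\|GX\|_{L^{2}}\|G'X\|_{L^{2}}$.
\end{proof}

Let $G_{m}=(K+\kappa_{m}\Id)^{-1/2}$. Minkowski's inequality in $L^{p/2}$, (\ref{eq: moment}), and (\ref{eq: eigen}) give
\begin{equation}
\|G_{m}X\|_{L^{p}}^{2}\leq\sum_{k}\frac{\|\xi_{k}\|_{L^{p}}^{2}}{\kappa_{k}+\kappa_{m}}\lesssim m+\frac{1}{\kappa_{m}}\sum_{k>m}\kappa_{k}\lesssim m. \label{eq: dimension}
\end{equation}
By Lemma \ref{lem: moment}, the event $A_{m}=\{\hs{G_{m}(\hat{K}-K)G_{m}}\leq1/4\}$ therefore satisfies
\begin{equation}
\Prr(A_{m}^{c})\lesssim m/N. \label{eq: event}
\end{equation}
On $A_{m}$ we have
\begin{equation}
\tfrac34(K+\kappa_{m}\Id)\preceq\hat{K}+\kappa_{m}\Id\preceq\tfrac54(K+\kappa_{m}\Id),\qquad \tfrac12\kappa_{m}\leq\hat{\kappa}_{m}\leq\tfrac32\kappa_{m}, \label{eq: sandwich}
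\end{equation}
where the second assertion follows from the first by the min-max principle.

\begin{lemma}
\label{lem: bias}
Let $\sigma>1/2$, and let $a$ be a nonrandom operator such that $\sum_{k\geq\ell}\|a\phi_{k}\|^{2}\leq C_{1}\ell^{1-2\sigma}$ for all $\ell\geq1$. Then $\hs{a\hat{Q}_{m_{n}}}^{2}=O_{\Prr}\{\Delta_{\sigma}(m_{n})\}$ for every sequence $m_{n}\geq1$, uniformly over $\mF$ and over such $a$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\sigma$. First let $m\leq N$, write $Q=\hat{Q}_{m}$, and work on $A_{m}$. The projection $Q$ commutes with $\hat{K}$, and (\ref{eq: sandwich}) yields $\|\hat{K}Q\|_{\op}\leq3\kappa_{m}/2$ and
\[
\|QG_{m}^{-1}\|_{\op}^{2}=\|Q(K+\kappa_{m}\Id)Q\|_{\op}\leq\tfrac43\|Q(\hat{K}+\kappa_{m}\Id)Q\|_{\op}\leq4\kappa_{m}.
\]
Let $J=\{k:\kappa_{k}\geq3\kappa_{m}\}\subset\{1,\dots,m\}$. For $k\in J$, the function
\[
Q(K-\hat{K})\phi_{k}=\kappa_{k}Q\phi_{k}-\hat{K}Q\phi_{k}
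\]
has norm at least $\kappa_{k}\|Q\phi_{k}\|/2$. Hence $\|Q\phi_{k}\|\leq4\kappa_{m}^{1/2}\kappa_{k}^{-1}\|G_{m}(\hat{K}-K)\phi_{k}\|$. Lemma \ref{lem: moment} with $G=G_{m}$ and $G'=\phi_{k}\otimes\phi_{k}$ now gives
\[
\Ep(1_{A_{m}}\|Q\phi_{k}\|)\lesssim N^{-1}(m\kappa_{m}/\kappa_{k})^{1/2}\lesssim N^{-1}m^{(1-\alpha)/2}k^{\alpha/2},\qquad k\in J.
\]
Splitting $a=\sum_{k}(a\phi_{k})\otimes\phi_{k}$ according to whether $k\in J$, we get
\[
\hs{aQ}\leq\sum_{k\in J}\|a\phi_{k}\|\,\|Q\phi_{k}\|+\Big(\sum_{k\notin J}\|a\phi_{k}\|^{2}\Big)^{1/2}.
\]
By (\ref{eq: eigen}), $k\notin J$ implies $k\gtrsim m$, so the last term is $\lesssim m^{1/2-\sigma}$. The Cauchy--Schwarz inequality on the blocks $2^{i}\leq k<2^{i+1}$ shows that
\[
\sum_{k\leq m}k^{\alpha/2}\|a\phi_{k}\|\lesssim\sum_{i\geq0:\,2^{i}\leq m}2^{i(\alpha/2+1-\sigma)}\lesssim L_{\sigma}^{1/2}+m^{\alpha/2+1-\sigma}.
\]
Since $m\leq N$, these bounds combine to
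\begin{equation}
\Ep(1_{A_{m}}\hs{a\hat{Q}_{m}})\lesssim L_{\sigma}^{1/2}N^{-1}m^{(1-\alpha)/2}+m^{1/2-\sigma}\lesssim\Delta_{\sigma}(m)^{1/2}. \label{eq: bias}
\end{equation}

For a general sequence $m_{n}$, fix $\eta\in(0,1)$ and take $m=m_{n}\wedge\lfloor\eta N\rfloor$. Then $\hs{a\hat{Q}_{m_{n}}}\leq\hs{a\hat{Q}_{m}}$. For large $n$, also $\Delta_{\sigma}(m)\leq C_{\eta}\Delta_{\sigma}(m_{n})$ with $C_{\eta}$ independent of $n$. By (\ref{eq: event}), (\ref{eq: bias}), and Markov's inequality,
\[
\Prr\{\hs{a\hat{Q}_{m_{n}}}^{2}>t\Delta_{\sigma}(m_{n})\}\lesssim\eta+(C_{\eta}/t)^{1/2}.
\]
Let $n\to\infty$, then $t\to\infty$, and then $\eta\to0$.
\end{proof}

\begin{lemma}
\label{lem: eigen}
If $1\leq m=o(n)$, then $\Prr(\hat{\kappa}_{m}\geq\kappa_{2m}/2)\to1$ uniformly over $\mF$.
\end{lemma}

\begin{proof}
Let $d=2m$ and $U=(\xi_{k}/\kappa_{k}^{1/2})_{k\leq d}$. Then $\Ep(UU^{\top})=\Id$ and $\Ep|U|^{p}\leq C_{1}d^{p/2}$. Let $\hat{\Sigma}=n^{-1}\sum_{i}U_{i}U_{i}^{\top}-\overline{U}\,\overline{U}^{\top}$, and let $\|\cdot\|_{1}$ be the trace norm. Split $U_{i}U_{i}^{\top}$ and its mean according to whether $|U_{i}|^{2}>td$. For the bounded part, use that $\|\cdot\|_{1}$ is at most $d^{1/2}$ times the Frobenius norm. This gives
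\begin{align*}
\Ep\|\hat{\Sigma}-\Id\|_{1}&\leq2\Ep(|U|^{2}1_{|U|^{2}>td})+\Big\{\frac dn\Ep(|U|^{4}1_{|U|^{2}\leq td})\Big\}^{1/2}+\frac dn\\
&\leq d\,\{2C_{1}t^{1-p/2}+(td/n)^{1/2}+n^{-1}\},
\end{align*}
which is $o(d)$ for $t=(n/d)^{1/2}$. Thus $\|\hat{\Sigma}-\Id\|_{1}\leq m/2$ with probability tending to one. On this event, at least $m$ of the $2m$ eigenvalues of $\hat{\Sigma}$ are at least $1/2$. The compression of $\hat{K}$ to the span of $\phi_{1},\dots,\phi_{d}$ has matrix $\Lambda^{1/2}\hat{\Sigma}\Lambda^{1/2}$, where $\Lambda=\operatorname{diag}(\kappa_{1},\dots,\kappa_{d})$. The min-max principle then gives $\hat{\kappa}_{m}\geq\kappa_{d}/2$.
\end{proof}

We now prove the theorem. The vectors $(\hat{\xi}_{i,k})_{i=1}^{n}$, $k\geq1$, are orthogonal to each other and to the constant vector, and have squared lengths $n\hat{\kappa}_{k}$. Moreover,
\begin{equation}
Y_{i}-\mE_{i}=\overline{Y}-\overline{\mE}+\sum_{k}\hat{\xi}_{i,k}\,b\hat{\phi}_{k}. \label{eq: mean}
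\end{equation}
Hence, whenever $\hat{\kappa}_{m}>0$,
\begin{equation}
\hat{b}_{m}=b\hat{P}_{m}+R_{m},\qquad R_{m}=\sum_{k\leq m}\frac{Z_{k}\otimes\hat{\phi}_{k}}{(n\hat{\kappa}_{k})^{1/2}},\qquad Z_{k}=\sum_{i=1}^{n}\frac{\hat{\xi}_{i,k}\mE_{i}}{(n\hat{\kappa}_{k})^{1/2}}. \label{eq: decomposition}
\end{equation}
Given $X_{1}^{n}$, the errors are independent and centered, so $\Ep(\|Z_{k}\|^{2}\mid X_{1}^{n})\leq C_{1}$ by (\ref{eq: noise}). Therefore $\Ep(\hs{R_{m}}^{2}\mid X_{1}^{n})\leq C_{1}m/(n\hat{\kappa}_{m})$. Since $\hs{\hat{b}_{m}-b}^{2}=\hs{b\hat{Q}_{m}}^{2}+\hs{R_{m}}^{2}$, Lemmas \ref{lem: bias} and \ref{lem: eigen} give (\ref{eq: upper}).

The definitions of $\mu_{n}$ and $\nu_{n}$ say that
\begin{equation}
\mu_{n}^{1-2\beta}=n^{-1}\mu_{n}^{\alpha+1}=n^{-(2\beta-1)/(\alpha+2\beta)},\qquad L_{\beta}N^{-2}\nu_{n}^{1-\alpha}=n^{-1}\nu_{n}^{\alpha+1}. \label{eq: balance}
\end{equation}
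As $\Delta_{\beta}(m)\leq m^{1-2\beta}+L_{\beta}N^{-2}m^{1-\alpha}+\Delta_{\beta}(N)$, it follows that
\begin{equation}
n^{-1}(m_{n}^{*})^{\alpha+1}+\Delta_{\beta}(m_{n}^{*})\lesssim r_{n}. \label{eq: optimum}
\end{equation}
Since $m_{n}^{*}=o(n)$, this proves the second assertion. \qed

\subsection{Proof of Corollary \ref{cor: classical}}

(i) Here $N=n^{1/2}$. If $m\leq N$, then $\Delta_{\beta}(m)\leq m^{1-2\beta}+L_{\beta}/n$, and
\[
L_{\beta}/n\lesssim\mu_{n}^{1-2\beta}\leq n^{-1}m^{\alpha+1}+m^{1-2\beta}.
\]
If $m>N$, then $\Delta_{\beta}(m)\lesssim1\leq n^{-1}m^{\alpha+1}$.

(ii) By (\ref{eq: rn}) and (\ref{eq: balance}), the bound $r_{n}\lesssim\mu_{n}^{1-2\beta}$ forces $\nu_{n}\lesssim\mu_{n}\lesssim N$. Conversely, these two relations control the second and fourth terms of $r_{n}$. They also control the third, because they give $L_{\beta}N^{-\alpha-1}\lesssim L_{\beta}N^{-2}\nu_{n}^{1-\alpha}=n^{-1}\nu_{n}^{\alpha+1}$. The two relations are equivalent to
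\[
1-\frac2p\geq\frac{\max\{1,\beta-\alpha/2\}}{\alpha+2\beta},
\]
with strict inequality when $\beta=\alpha/2+1$. Solving for $p$ gives (\ref{eq: pstar}). \qed

\subsection{Proof of Theorem \ref{thm: adaptive}}

Fix $\eta\in(0,1)$, and let $m$ be the largest power of two not exceeding $m_{n}^{*}\wedge\eta N$. Then $m\to\infty$, and by (\ref{eq: optimum}) there is $C_{\eta}$ independent of $n$ such that
\begin{equation}
n^{-1}m^{\alpha+1}+\Delta_{\beta}(m)\leq C_{\eta}r_{n}. \label{eq: comparison}
\end{equation}
Write $B_{\ell}=\hs{b\hat{Q}_{\ell}}$, which is non-increasing in $\ell$. We compare $\hat{m}$ with $m$ in three steps.

\textbf{Step 1}. We show that $\Prr(m\notin\mM)\lesssim\eta$. On $A_{m}$, (\ref{eq: sandwich}) gives $\hat{\kappa}_{m}>0$, $\hat{\kappa}_{k}^{-1}\leq3(\hat{\kappa}_{k}+\kappa_{m})^{-1}$ for $k\leq m$, and $(\hat{K}+\kappa_{m}\Id)^{-1}\preceq\frac43G_{m}^{2}$. Hence, for every $i$,
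\[
h_{i,i}(m)-\frac1n\leq\frac4n\|G_{m}(X_{i}-\overline{X})\|^{2}\leq\frac{16}{n}\max_{j\leq n}\|G_{m}X_{j}\|^{2}.
\]
By (\ref{eq: dimension}), the right side has mean at most $16n^{2/p-1}\|G_{m}X\|_{L^{p}}^{2}\lesssim m/N\leq\eta$. The claim follows from Markov's inequality and (\ref{eq: event}).

\textbf{Step 2}. We relate the penalty to the stochastic error. For $\ell$ with $\hat{\kappa}_{\ell}>0$, the matrix $H=(h_{i,j}(\ell))$ is an orthogonal projection of rank $\ell+1$. Put
\[
W_{\ell}=\sum_{i,j}h_{i,j}(\ell)\langle\mE_{i},\mE_{j}\rangle=n\|\overline{\mE}\|^{2}+\sum_{k\leq\ell}\|Z_{k}\|^{2},\qquad D_{\ell}=\sum_{i}h_{i,i}(\ell)\|\mE_{i}\|^{2}.
\]
Given $X_{1}^{n}$, the variables $\langle\mE_{i},\mE_{j}\rangle$, $i<j$, are centered and uncorrelated, with variances at most $C_{1}^{2}$. Therefore
\begin{gather}
\Ep(W_{\ell}\mid X_{1}^{n})=\Ep(D_{\ell}\mid X_{1}^{n})\leq C_{1}(\ell+1), \label{eq: WD}\\
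\Ep\{(W_{\ell}-D_{\ell})^{2}\mid X_{1}^{n}\}\leq2C_{1}^{2}\sum_{i,j}h_{i,j}(\ell)^{2}\leq4C_{1}^{2}\ell. \notag
\end{gather}
The set $\mM$ depends only on $X_{1}^{n}$. By Chebyshev's inequality and summation over powers of two, the event
\[
\Omega_{m}=\{W_{\ell}\leq D_{\ell}+2\ell\ \text{for all }\ell\in\mM\text{ with }\ell\geq m\}
\]
has probability at least $1-2C_{1}^{2}/m$, which tends to one.

Let $\mathbf{Y}=(Y_{i})$, $\mathbf{e}=(\mE_{i})$, and $\hat{\mathbf{e}}=(\hat{\mE}_{i}(\ell))$, viewed as elements of $L^{2}(I)^{n}$. Then $\hat{\mathbf{e}}=(\Id-H)\mathbf{Y}$, so that
\[
\hat{\mathbf{e}}-\mathbf{e}=(\Id-H)(\mathbf{Y}-\mathbf{e})-H\mathbf{e}.
\]
The two terms on the right are orthogonal. By (\ref{eq: mean}),
\[
\sum_{i}\|\hat{\mE}_{i}(\ell)-\mE_{i}\|^{2}=n\sum_{k>\ell}\hat{\kappa}_{k}\|b\hat{\phi}_{k}\|^{2}+W_{\ell}\leq n\hat{\kappa}_{\ell}B_{\ell}^{2}+W_{\ell}.
\]
For $\ell\in\mM$ the leverages are at most $1/4$, and we obtain
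\begin{equation}
D_{\ell}\leq2\hat{D}_{\ell}+\tfrac12(n\hat{\kappa}_{\ell}B_{\ell}^{2}+W_{\ell}),\qquad \hat{D}_{\ell}\leq2D_{\ell}+\tfrac12(n\hat{\kappa}_{\ell}B_{\ell}^{2}+W_{\ell}). \label{eq: residual}
\end{equation}
On $\Omega_{m}$, the first inequality implies $W_{\ell}\leq4(\ell+\hat{D}_{\ell})+n\hat{\kappa}_{\ell}B_{\ell}^{2}$ for all $\ell\in\mM$ with $\ell\geq m$. For these $\ell$,
\begin{equation}
\hs{R_{\ell}}^{2}\leq W_{\ell}/(n\hat{\kappa}_{\ell})\leq T(\ell)^{2}+B_{m}^{2}. \label{eq: majorant}
\end{equation}

\textbf{Step 3}. Work on $\Omega_{m}\cap\{m\in\mM\}$. For $\ell\in\mM$ with $\ell\geq m$, (\ref{eq: decomposition}) gives $\hat{b}_{\ell}-\hat{b}_{m}=b(\hat{P}_{\ell}-\hat{P}_{m})+R_{\ell}\hat{Q}_{m}$. By (\ref{eq: majorant}), its norm is at most $2B_{m}+T(\ell)$. Hence $\Gamma(m)\leq2B_{m}$.

By the definition of $\Gamma$, the norm $\hs{\hat{b}_{\hat{m}}-\hat{b}_{m}}$ is at most $\Gamma(m)+T(\hat{m})$ if $\hat{m}\geq m$, and at most $\Gamma(\hat{m})+T(m)$ otherwise. As $\hat{m}$ is a minimizer, both are at most $2\{\Gamma(m)+T(m)\}$. Bounding $T(m)$ by the second inequality in (\ref{eq: residual}), we arrive at
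\[
\hs{\hat{b}_{\hat{m}}-b}^{2}\lesssim\hs{\hat{b}_{m}-b}^{2}+B_{m}^{2}+T(m)^{2}\lesssim B_{m}^{2}+\frac{m+D_{m}+W_{m}}{n\hat{\kappa}_{m}}.
\]
For fixed $\eta$, the right side is $O_{\Prr}(r_{n})$ by Lemmas \ref{lem: bias} and \ref{lem: eigen}, (\ref{eq: comparison}), and (\ref{eq: WD}). The excluded event has probability $\lesssim\eta+o(1)$. Since $\eta$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm: double}}

By (\ref{eq: estimators}) and orthogonality,
\begin{align*}
\hs{\tilde{b}_{m_{1},m_{2}}-b}^{2}&=\hs{\hat{P}_{m_{1}}(\hat{b}_{m_{2}}-b)}^{2}+\hs{\hat{Q}_{m_{1}}b}^{2}\\
&\leq\hs{\hat{b}_{m_{2}}-b}^{2}+\hs{b^{*}\hat{Q}_{m_{1}}}^{2}.
\end{align*}
Apply Theorem \ref{thm: single} or \ref{thm: adaptive} to the first term. In view of (\ref{eq: smooth2}), Lemma \ref{lem: bias} applies to the second with $a=b^{*}$ and $\sigma=\gamma$. \qed

\subsection{Proof of Theorem \ref{thm: lower}}

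Fix an orthonormal basis $\{e_{k}\}$ of $L^{2}(I)$ and independent standard normal variables $g_{k}$. Let
\[
\lambda_{k}=k^{-\alpha},\qquad X^{0}=\sum_{k}\lambda_{k}^{1/2}g_{k}e_{k},\qquad K_{0}=\sum_{k}\lambda_{k}e_{k}\otimes e_{k},\qquad \pi_{n}=\frac{1}{2n}.
\]
Since $\lambda_{k}\leq(1-1/k)\lambda_{k-1}$, these eigenvalues satisfy the spacing condition in (\ref{eq: IK}). We also note that
\begin{equation}
(1-\pi_{n})^{n}\geq1/2,\qquad \pi_{n}^{1-p/2}\leq2N^{p/2}. \label{eq: rare}
\end{equation}

For part (i), we use centered predictors with $\phi_{1}=e_{1}$ and responses
\[
Y=(\langle f,X\rangle+\varepsilon)e_{1},\qquad\text{where }|\langle f,\phi_{k}\rangle|\leq k^{-\beta}\text{ for all }k,
\]
and $\varepsilon$ is standard normal and independent of $X$. Here $b=e_{1}\otimes f$. For large $C_{1}$, such a model lies in $\mF_{\gamma}^{0}$ once $X$ satisfies (\ref{eq: moment}), (\ref{eq: eigen}), and the spacing condition. If $S$ is an orthogonal operator fixing $e_{1}$, then the model built from $(SX,Sf)$ lies in $\mF_{\gamma}^{0}$ too. Indeed, its eigenfunctions are $S\phi_{k}$, and its eigenvalues, scores, and coefficients are unchanged.

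Any estimator $\overline{b}$ yields $\overline{f}=\overline{b}^{\,*}e_{1}$ with $\|\overline{f}-f\|\leq\hs{\overline{b}-b}$. It thus suffices to bound the error of $\overline{f}$ from below by each term of (\ref{eq: rn}) in turn.

\textbf{Step 1}. We start with Assouad's argument \citep[see][Chapter 2]{Ts09}. Let $m\geq1$. For signs $\theta=(\theta_{j})_{m<j\leq2m}$, let $S_{\theta}$ multiply $e_{j}$ by $\theta_{j}$ for $m<j\leq2m$ and fix the other basis functions. Suppose that $f$ and $t>0$ satisfy
\begin{equation}
t\leq|\langle f,e_{j}\rangle|\leq\tfrac12(n\lambda_{j})^{-1/2},\qquad m<j\leq2m. \label{eq: cube}
\end{equation}
Let $\Prr_{\theta}^{0}$ be the law of $n$ independent copies of $(X^{0},\langle S_{\theta}f,X^{0}\rangle+\varepsilon)$. We claim that every estimator satisfies
\begin{equation}
\max_{\theta}\Prr_{\theta}^{0}\{\|\overline{f}-S_{\theta}f\|^{2}\geq mt^{2}/8\}\geq1/8. \label{eq: assouad}
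\end{equation}

If $\theta$ and $\theta'$ differ only at $j$, the Kullback--Leibler divergence between the two laws is $2n\lambda_{j}\langle f,e_{j}\rangle^{2}\leq1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. So, for uniformly distributed $\theta$, the sign of $\langle\overline{f},e_{j}\rangle$ differs from that of $\langle S_{\theta}f,e_{j}\rangle$ with probability at least $1/4$. The number of wrong signs is at most $m$ and has mean at least $m/4$. It is therefore at least $m/8$ with probability at least $1/8$. Each wrong sign contributes at least $t^{2}$ to the squared error, which proves (\ref{eq: assouad}).

Now take $X=X^{0}$, $m=\lceil\mu_{n}\rceil$, and $f=\frac12\sum_{m<j\leq2m}j^{-\beta}e_{j}$. Then (\ref{eq: cube}) holds with $t=(2m)^{-\beta}/2$. This gives the first term of $r_{n}$, as in \cite{HaHo07} and \cite{ImKa18}.

\textbf{Step 2}. We obtain the second and third terms from an unobserved direction. Let $M=\lceil N\rceil$ and $J=\{2,\dots,M+1\}$. Let $u$ be the sequence equal to $M^{-1/2}$ on $J$ and zero elsewhere. With $g=(g_{k})$, and choosing the case independently of $g$, define
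\[
U=\begin{cases}(1-\pi_{n})^{-1/2}\{g-(u^{\top}g)u\}&\text{with probability }1-\pi_{n},\\ \pm\pi_{n}^{-1/2}u&\text{with probability }\pi_{n}/2\text{ each}.\end{cases}
\]
The coordinates of $U$ are centered and uncorrelated with unit variance. By (\ref{eq: rare}), $\Ep|U_{k}|^{p}\leq6+\pi_{n}^{1-p/2}M^{-p/2}\leq8$. Thus $X=\sum_{k}\lambda_{k}^{1/2}U_{k}e_{k}$ has covariance $K_{0}$ and meets our requirements. Let
\[
v=\Big(\sum_{k\in J}k^{\alpha}\Big)^{-1/2}\sum_{k\in J}k^{\alpha/2}e_{k},\qquad S=\Id-2v\otimes v,\qquad f=\sum_{k\in J}k^{-\beta}e_{k}.
\]
The variable $\langle X,v\rangle$ is proportional to $u^{\top}U$, and so vanishes with probability $1-\pi_{n}$.

Couple the models $(X,f)$ and $(SX,Sf)$ by using the same $X_{i}$ and $\varepsilon_{i}$. Their responses always agree. With probability at least $1/2$, all $X_{i}$ are orthogonal to $v$, and then the predictors agree as well. Since $\|f-Sf\|=2|\langle f,v\rangle|$, under one of the two models the squared error of $\overline{f}$ is, with probability at least $1/4$, no smaller than
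\begin{equation}
\langle f,v\rangle^{2}=\frac{(\sum_{k\in J}k^{\alpha/2-\beta})^{2}}{\sum_{k\in J}k^{\alpha}}\asymp N^{1-2\beta}+L_{\beta}N^{-\alpha-1}=\Delta_{\beta}(N). \label{eq: unseen}
\end{equation}

\textbf{Step 3}. We construct a predictor with tilted eigenfunctions, to be used for the term $n^{-1}\nu_{n}^{\alpha+1}$. Let $m=\lceil\nu_{n}\rceil$. If $m\leq\mu_{n}$, this term is covered by Step 1. If $m>N/16$, it is $\lesssim L_{\beta}N^{-\alpha-1}$ by (\ref{eq: balance}), and is covered by Step 2. So assume $\mu_{n}<m\leq N/16$. With $\delta=1/N$, we then have $m\delta\leq1/16$ and $\log m\asymp\log n$.

Now let $J=\{2,\dots,2m\}$, $w_{j}=(\delta\lambda_{j})^{1/2}$, and $w=\sum_{j\in J}w_{j}e_{j}$. Define
\[
X=X^{0}+\zeta w,
\]
where $\zeta$ is independent of $X^{0}$, equals $\pm\pi_{n}^{-1/2}$ with probability $\pi_{n}/2$ each, and is zero otherwise. Then $K=K_{0}+w\otimes w$, and $(\kappa_{k},\phi_{k})=(\lambda_{k},e_{k})$ is an eigenpair for $k\notin J$. We find the other eigenvalues from the classical secular equation \citep{Go73},
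\[
\Psi(x)=1,\qquad\text{where }\Psi(x)=\sum_{j\in J}\frac{w_{j}^{2}}{x-\lambda_{j}}.
\]

Fix $k\in J$. Since $2\delta\leq1/(4k)$ and $\lambda_{k}\leq(1-1/k)\lambda_{k-1}$,
\begin{equation}
(1+2\delta)\lambda_{k}\leq\{1-1/(2k)\}\lambda_{k-1}. \label{eq: separation}
\end{equation}
Hence each term of $\Psi$ with $j\neq k$ is continuous and decreasing on $[\lambda_{k},(1+2\delta)\lambda_{k}]$. By convexity, $(j/k)^{\alpha}-1\geq\alpha(j-k)/k$, and the two sides have the same sign. Consequently,
\begin{align*}
\sum_{j\in J\setminus\{k\}}\frac{w_{j}^{2}}{\lambda_{k}-\lambda_{j}}&=\sum_{j\in J\setminus\{k\}}\frac{\delta}{(j/k)^{\alpha}-1}\leq\frac{\delta k}{\alpha}\Big(\sum_{i=1}^{2m-k}\frac1i-\sum_{i=1}^{k-2}\frac1i\Big)\\
&\leq\frac{2m\delta k}{k-1}\leq\frac14.
\end{align*}
It follows that $\Psi((1+2\delta)\lambda_{k})\leq1/2+1/4<1$, whereas $\Psi(x)\to\infty$ as $x\downarrow\lambda_{k}$. So there is a root $\kappa_{k}\in(\lambda_{k},(1+2\delta)\lambda_{k})$. Define
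\begin{equation}
\phi_{k}=\omega_{k}\sum_{j\in J}\frac{w_{j}}{\kappa_{k}-\lambda_{j}}e_{j},\qquad \omega_{k}=\Big\{\sum_{j\in J}\frac{w_{j}^{2}}{(\kappa_{k}-\lambda_{j})^{2}}\Big\}^{-1/2}. \label{eq: eigenvector}
\end{equation}
Then $\|\phi_{k}\|=1$, $\langle w,\phi_{k}\rangle=\omega_{k}$, and $\kappa_{k}\phi_{k}-K_{0}\phi_{k}=\omega_{k}w$. Hence $K\phi_{k}=\kappa_{k}\phi_{k}$. The $|J|$ roots are distinct, so we have found a complete eigenbasis.

By (\ref{eq: separation}), $\kappa_{k-1}-\kappa_{k}\geq\lambda_{k-1}/(2k)$ for $k\in J$, and the same holds for $k>2m$. So (\ref{eq: eigen}) and the spacing condition hold. For $k\in J$, the score $\xi_{k}$ is the sum of $\zeta\omega_{k}$ and a normal variable of variance at most $\kappa_{k}$. Keeping only the term $j=k$ in (\ref{eq: eigenvector}) gives
\begin{equation}
\omega_{k}\leq(\kappa_{k}-\lambda_{k})/w_{k}\leq2w_{k}. \label{eq: omega upper}
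\end{equation}
Thus $\Ep|\zeta\omega_{k}|^{p}\leq32\kappa_{k}^{p/2}$ by (\ref{eq: rare}). The other scores are normal, so (\ref{eq: moment}) holds with an absolute constant.

\textbf{Step 4}. We bound the tilt from below and complete part (i). For distinct $j,k\in J$,
\[
|\kappa_{k}-\lambda_{j}|\geq\max\{\lambda_{j},\lambda_{k}\}/(2k).
\]
This follows from (\ref{eq: separation}) if $j<k$, and from $\lambda_{k}-\lambda_{k+1}\geq\lambda_{k}/(k+1)$ if $j>k$. Let $2\leq k\leq m^{1/2}$. From $\Psi(\kappa_{k})=1$ we get
\[
\frac{w_{k}^{2}}{\kappa_{k}-\lambda_{k}}\leq1+\sum_{2\leq j<k}\frac{\delta\lambda_{j}}{\lambda_{j}-\kappa_{k}}\leq1+2k^{2}\delta\leq2,
\]
and therefore
\begin{equation}
\omega_{k}^{-2}\leq\frac{4}{w_{k}^{2}}+2m\cdot\frac{4k^{2}\delta}{\lambda_{k}}\leq\frac{4+8(m\delta)^{2}}{w_{k}^{2}}\leq\frac{5}{w_{k}^{2}}. \label{eq: omega lower}
\end{equation}

Let $J'=\{k:2\leq k\leq m^{1/2}\}$ if $\beta=\alpha/2+1$, and $J'=\{2\}$ otherwise. In both cases $\sum_{k\in J'}k^{\alpha/2-\beta}\asymp L_{\beta}^{1/2}$. Put $f_{0}=\sum_{k\in J'}k^{-\beta}\phi_{k}$. For $k\in J'$ and $m<j\leq2m$, we have $j\geq2k$, and so $\lambda_{k}/2\leq\kappa_{k}-\lambda_{j}\leq2\lambda_{k}$. By (\ref{eq: eigenvector})--(\ref{eq: omega lower}) and $m\asymp\nu_{n}$,
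\[
\langle f_{0},e_{j}\rangle=w_{j}\sum_{k\in J'}\frac{k^{-\beta}\omega_{k}}{\kappa_{k}-\lambda_{j}}\asymp\delta m^{-\alpha/2}L_{\beta}^{1/2}\asymp(m^{\alpha}/n)^{1/2},\qquad m<j\leq2m.
\]
Hence, for a small constant $c_{0}\in(0,1]$, the function $f=c_{0}f_{0}$ satisfies (\ref{eq: cube}) with $t\asymp(m^{\alpha}/n)^{1/2}$.

The models built from $(S_{\theta}X,S_{\theta}f)$ all lie in $\mF_{\gamma}^{0}$. The event $\zeta_{1}=\dots=\zeta_{n}=0$ has probability at least $1/2$. Conditionally on it, the predictors and scalar responses have law $\Prr_{\theta}^{0}$, because $S_{\theta}X^{0}$ has the same law as $X^{0}$. By (\ref{eq: assouad}), under one of these models the squared error is at least $mt^{2}/8\asymp n^{-1}\nu_{n}^{\alpha+1}$ with probability at least $1/16$. This proves part (i).

\textbf{Step 5}. For part (ii), take $X$, $J$, and $v$ from Step 2, and let
\[
Y=bX+\varepsilon e_{1},\qquad b=\sum_{j\in J}j^{-\gamma}e_{j}\otimes e_{1}.
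\]
This model lies in $\mF_{\gamma}^{0}$. With probability at least $1/2$, all $X_{i}$ are orthogonal to $v$. On that event $\hat{P}_{m_{1}}v=0$ for every $m_{1}\leq\operatorname{rank}\hat{K}$, so
\[
\hs{\tilde{b}_{m_{1},m_{2}}-b}^{2}\geq\|(\tilde{b}_{m_{1},m_{2}}-b)^{*}v\|^{2}=\|b^{*}v\|^{2}\asymp\Delta_{\gamma}(N),
\]
by (\ref{eq: unseen}) with $\gamma$ in place of $\beta$. Together with part (i), this proves part (ii). \qed

\end{document}
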